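\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Po{\operatorname{Po}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\bx[1]{\langle #1\rangle}
\newcommand\rise[1]{^{\overline{#1}}}
\newcommand\ii{\mathrm i}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}

\begin{document}

\title[Arbitrary sets of boxes in staircase tableaux]
{Limit theorems for arbitrary sets of boxes in weighted random staircase tableaux}
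\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hitczenko and Janson proved a central and a local limit theorem for the number of symbols $\alpha$ on the diagonal of a weighted random staircase tableau. We prove both theorems with the diagonal replaced by any set of boxes. The errors are $O(1/\sigma)$ and $O(1/\sigma^2)$, where $\sigma^2$ is the variance, and the constants do not depend on the set, the size or the weights. Thus a count is asymptotically normal exactly when its variance tends to infinity, and we give an explicit criterion for this.

We also show that the boxes in any sparse set off the diagonal are nearly independent. This proves the conjectures of Hitczenko and Janson on Poisson limits along lines parallel to the diagonal, which were known for lines at a fixed distance from it.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

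Staircase tableaux were invented by Corteel and Williams \cite{CW} to describe the stationary law of the asymmetric exclusion process and the moments of the Askey--Wilson polynomials. Dasse-Hartaut and Hitczenko \cite{DH} studied uniformly random staircase tableaux, and Hitczenko and Janson \cite{HJ} introduced the weighted model considered here. They showed that the number of $\alpha$'s on the diagonal is distributed as a sum of independent Bernoulli variables, and deduced a central and a local limit theorem. They treated the number of $\alpha$'s in the whole tableau in the same way. They also conjectured that the numbers of symbols and of $\alpha$'s on the line $i+j=k$ of a tableau of size $n\ge k$ are asymptotically Poisson as $k\to\infty$ \cite[Examples 7.3 and 7.4]{HJ}.

Most later work concerns the diagonal and its neighbourhood. Br\"and\'en, Leander and Visontai \cite{BLV} proved that the multivariate generating polynomial of the diagonal is stable, which extends the Bernoulli representation, and hence the limit theorems, to subsets of the diagonal. (Functional limit theorems for the diagonal are given in \cite{BJ,Feray}.) The Poisson conjectures were proved for $k=n$ by Hitczenko and Parshall \cite{HP}, for $k=n-1$ by Hitczenko and Lohss \cite{HL}, and for every fixed value of $n-k$ by Lohss \cite{Lohss}. In this paper we allow every set of boxes.

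\begin{definition}
An \emph{$\alpha/\beta$-staircase tableau} $S$ of size $n$ consists of the boxes $(i,j)$ with $i,j\ge1$ and $i+j\le n+1$, arranged as in a matrix. The content $S(i,j)$ of a box is $\alpha$, $\beta$ or nothing. The boxes on the \emph{diagonal} $i+j=n+1$ must be filled, and no symbol may stand above an $\alpha$ in its column or to the left of a $\beta$ in its row.

For parameters $\alpha,\beta\in(0,\infty)$, the random tableau $S_{n,\alpha,\beta}$ is chosen with probability proportional to the product of its symbols. Infinite parameters are interpreted as limits, taken along $\alpha=\beta$ if both are infinite.
\end{definition}

The model with four symbols is obtained from this one by independent relabelling, see \cite{HJ}. As in that paper, the hopping parameters of the exclusion process are taken equal to $1$. We write $S=S_{n,\alpha,\beta}$ and
\[
a:=1/\alpha,\qquad b:=1/\beta,\qquad \theta:=a+b .
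\]
By \cite[Theorem 7.2]{HJ}, if $i+j=k\le n$, then
\begin{equation}\label{marg}
\begin{split}
\P\bigl((i,j)\text{ is filled}\bigr)&=\frac1{k+\theta-1},\\
\P\bigl(S(i,j)=\alpha\bigr)&=\frac{j-1+b}{(k+\theta-1)(k+\theta-2)},
\end{split}
\end{equation}
where $0/0$ is read as $1/2$.

For a set $D$ of boxes, let $N_\alpha(D)$ and $N_\beta(D)$ be the numbers of $\alpha$'s and $\beta$'s in $D$, and let $N(D)$ be their sum. We call these three variables \emph{counts}. More generally, a \emph{linear statistic} is a variable
\begin{equation}\label{lin}
X=\sum_{i,j}\bigl(x_{ij}\ind{S(i,j)=\alpha}+y_{ij}\ind{S(i,j)=\beta}\bigr),
\qquad x_{ij},y_{ij}\in[-1,1].
\end{equation}
Unless we say otherwise, $c$ and $C$ denote positive absolute constants, which may change from one occurrence to the next. The following theorems hold for all $n\ge1$ and all $\alpha,\beta\in(0,\infty]$.

\begin{theorem}\label{Tmain}
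Let $X$ be a linear statistic with mean $\mu$ and variance $\sigma^2>0$, and let $\Phi$ be the standard normal distribution function. Then
\begin{equation}\label{BE}
\sup_{x\in\mathbb R}\bigl|\P(X\le\mu+\sigma x)-\Phi(x)\bigr|\le\frac C\sigma .
\end{equation}
If $X$ is a count, for any set $D$ of boxes, then also
\begin{equation}\label{LLT}
\sup_{m\in\mathbb Z}\Bigl|\P(X=m)-\frac1{\sigma\sqrt{2\pi}}\,e^{-(m-\mu)^2/(2\sigma^2)}\Bigr|\le\frac C{\sigma^2}.
\end{equation}
\end{theorem}

The order of the variance is easy to find. For $1\le w\le n$, let $X_w$ be the contribution to \eqref{lin} of the $\alpha$'s in column $w$ and the $\beta$'s in row $n+1-w$. Thus $X=\sum_wX_w$.

\begin{theorem}\label{Tvar}
For every linear statistic,
\[
c\Bigl(1+\sum_{w=1}^n\Var X_w\Bigr)\le1+\Var X\le C\Bigl(1+\sum_{w=1}^n\Var X_w\Bigr).
\]
\end{theorem}

\begin{corollary}\label{Ciff}
Let $\alpha$, $\beta$ and $D$ depend on $n$ in any way, and let $n\to\infty$. A count is asymptotically normal, after standardization, if and only if its variance tends to infinity, and it then satisfies the local limit theorem too. For $N_\alpha(D)$ this happens if and only if
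\[
\sum_{j=1}^np_j(1-p_j)\to\infty,\qquad\text{where}\quad p_j:=\sum_{i:(i,j)\in D}\P\bigl(S(i,j)=\alpha\bigr).
\]
Any fixed number of linear statistics whose variances tend to infinity and whose correlations converge are jointly asymptotically normal.
\end{corollary}

\begin{remark}\label{Ratom}
By Chebyshev's inequality, an integer-valued variable has an atom of size at least $c/(1+\sigma)$. Hence \eqref{BE} has the correct order for every count with $\sigma\ge1$. It may be compared with Bolthausen's bound \cite{Bolthausen} for linear statistics of a random permutation matrix.
\end{remark}

Our other results concern sets that contain few symbols. We write $\cL$ for the law of a random variable and $\dtv$ for the total variation distance.

\begin{theorem}\label{Tind}
Let $D$ be any set of boxes off the diagonal, and let $p_e$ be the probability that the box $e$ is filled. Put
\[
\lambda:=\sum_{e\in D}p_e,\qquad \delta:=\sum_L\Bigl(\sum_{e\in D\cap L}p_e\Bigr)^2,
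\]
where $L$ runs over all rows and all columns. Then
\[
\dtv\Bigl(\cL\bigl((S(e))_{e\in D}\bigr),\ \bigotimes_{e\in D}\cL(S(e))\Bigr)\le C(1+\lambda)\delta .
\]
\end{theorem}

\begin{theorem}\label{TPo}
Let $2\le k\le n$. The joint law of the boxes on the line $i+j=k$ is within total variation distance $C/k$ of the product of its marginals. If $A^{(k)}$ and $B^{(k)}$ are the numbers of $\alpha$'s and $\beta$'s on this line, then
\[
\dtv\Bigl(\cL\bigl(A^{(k)},B^{(k)}\bigr),\ \Po(\tfrac12)\otimes\Po(\tfrac12)\Bigr)\le\frac{C(1+a+b)}k .
\]
In particular, if $\alpha,\beta$ are fixed and $k\to\infty$, then $A^{(k)}$ converges in distribution to $\Po(\frac12)$ and $A^{(k)}+B^{(k)}$ to $\Po(1)$, uniformly in $n\ge k$.
\end{theorem}

The method of \cite{HJ} does not extend to general sets, because the generating function of a count may have non-real roots (Example~\ref{Eroots}). We start instead from the encodings of tableaux by trees and permutations due to Nadeau \cite{Nadeau} and to Br\"and\'en, Leander and Visontai \cite{BLV}. The main idea is to build the permutation by inserting its letters in the order $1,n,2,n-1,\dots$. In this order, each martingale increment of a linear statistic is governed by a short stretch of the permutation around the new letter.

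Section~\ref{Sex} contains examples, and Section~\ref{Senc} describes the encodings. The martingale is studied in Section~\ref{Smart}. Section~\ref{Scond} supplies the lower bound for the variance and the decay of the characteristic function. The theorems are proved in Sections \ref{Spf} and~\ref{Spo}.

\section{Special cases}\label{Sex}

In these examples $\alpha$ and $\beta$ are fixed.

\begin{example}
If $D$ is the diagonal, then $p_j=(j-1+b)/(n+\theta-1)$ by \cite[Theorem 7.1]{HJ}, so $N_\alpha(D)$ has variance of order $n$. If $D$ is the whole tableau and $a>0$, then $1-p_j=a/(j+\theta-1)$, and the variance has order $\log n$. We recover the central and local limit theorems of \cite{HJ} for these two counts.
\end{example}

\begin{example}
Let $D$ be a union of $m$ lines $i+j=k$ with $3n/4\le k\le n$. By \eqref{marg}, $\max_jp_j\le\frac13+o(1)$ and $\sum_jp_j\sim m/2$. Hence $N_\alpha(D)$ is asymptotically normal as soon as $m\to\infty$, however slowly, with error $O(m^{-1/2})$. If $m$ is fixed, then $\delta=O(1/n)$, and Theorem~\ref{Tind} shows that the counts on the $m$ lines have independent Poisson limits.
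\end{example}

\begin{example}\label{Eroots}
Let $n=5$, $\alpha=\beta=1$ and $D=\{(3,2),(1,4)\}$. The two boxes contain $\alpha$ with probabilities $1/15$ and $2/15$. Both do so in $8$ of the $720$ tableaux, as one checks from Lemma~\ref{Lparent}. Thus $\E z^{N_\alpha(D)}=(z^2+16z+73)/90$, with roots $-8\pm3\ii$. This count is not distributed as a sum of independent Bernoulli variables.
\end{example}

\begin{example}
Two neighbouring boxes on the line $i+j=n$ are never both filled, since the diagonal box adjacent to both could then contain neither symbol. Under the product of the marginals, some such pair is filled with probability $(1+o(1))/n$. So the rate $1/k$ in the first assertion of Theorem~\ref{TPo} cannot be improved in general.
\end{example}

\section{Forests and permutations}\label{Senc}

We use the subtableau theorem \cite[Theorem 6.1]{HJ}: deleting the first $i-1$ rows and $j-1$ columns of $S$ leaves a random tableau of the same kind, with $(a,b)$ replaced by $(a+i-1,b+j-1)$.

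Consequently, a random tableau with $a,b>0$ is a subtableau of one with $a,b\in(0,1]$. A set of boxes or a linear statistic of the former is also one of the latter, and the quantities in Theorems \ref{Tmain}, \ref{Tvar} and~\ref{Tind} are unchanged. The cases with $ab=0$ follow by continuity. \emph{We therefore assume $0<a,b\le1$ until these three theorems have been proved.}

\subsection{The parent map}
From now on we number the rows from the bottom. For $1\le u\le v\le n$, let $\bx{u,v}$ be the box in column $u$ and row $v$, that is, the box $(i,j)=(n+1-v,u)$. Put
\[
k(u,v):=n+1-|u-v|,
\]
which equals $i+j$. Transposing the tableau and exchanging the two symbols has the effect of replacing each index $w$ by $n+1-w$ and exchanging $a$ and $b$. We refer to this as symmetry.

Define $\pi(w)$ for $w\in[n]:=\{1,\dots,n\}$ as follows. If $\bx{w,w}$ contains $\beta$, then $\pi(w)$ is the row of the $\alpha$ in column $w$, or $n+1$ if there is none. If $\bx{w,w}$ contains $\alpha$, then $\pi(w)$ is the column of the $\beta$ in row $w$, or $0$ if there is none. We call $w$ a \emph{child} of $\pi(w)$. Set also $\pi(0):=n+1$ and $\pi(n+1):=0$, and let $\nu(0):=b$, $\nu(n+1):=a$ and $\nu(x):=1$ for $x\in[n]$. The next lemma restates the encoding in \cite{Nadeau}.

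\begin{lemma}\label{Lparent}
Tableaux correspond bijectively to maps $\pi$ such that
\begin{equation}\label{adm}
\text{every $w\in[n]$ lies strictly between $\pi(w)$ and $\pi(\pi(w))$}.
\end{equation}
The probability of such a map is proportional to $\prod_{w\in[n]}\nu(\pi(w))$.
\end{lemma}

\begin{proof}
A column contains at most one $\alpha$ and a row at most one $\beta$, so $\pi$ determines the tableau. Let $u<v$. An $\alpha$ in $\bx{u,v}$ requires the $\beta$ of row $v$, if any, to be strictly to its left; that is, $\pi(u)=v$ requires $\pi(v)<u$. Similarly, $\pi(v)=u$ requires $\pi(u)>v$. These are the only restrictions, and they amount to \eqref{adm}. Finally, the tableau has $n-|\pi^{-1}(n+1)\cap[n]|$ symbols $\alpha$ and $n-|\pi^{-1}(0)\cap[n]|$ symbols $\beta$.
\end{proof}

The variable $X_w$ is a function of $\pi(w)$. It takes values in $[-2,2]$, and in an interval of length $1$ if $X$ is a count. Dividing a general linear statistic by $4$, we may therefore assume that
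\begin{equation}\label{Xf}
X=\sum_{w=1}^nf_w(\pi(w)),
\end{equation}
where each $f_w$ takes values in an interval of length $1$. For any sum of this form we put
\[
V:=1+\sum_{w=1}^n\Var f_w(\pi(w)).
\]

\begin{lemma}\label{Lcol}
Let $w\in[n]$.
\begin{enumerate}
\item[(i)] The events $\{\pi(x)<w\}$, $w<x\le n$, are independent, and for such $x$,
\[
\P(\pi(x)<w)=\P(\pi(w)\le x)=\frac{w-1+b}{k(w,x)+\theta-2}.
\]
\item[(ii)] Condition on columns $w+1,\dots,n$ and on $\pi(w)=x$, where $x>w$. This determines the set $\{y:w<y<x,\ \pi(y)\le w\}$. Its elements are children of $w$ independently, each with probability $1/(w+b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subtableau with top left box $\bx{w,x}$ has parameters $a'=a+n-x$ and $b'=b+w-1$. The leftmost symbol of its top row can be switched freely between $\alpha$ and $\beta$. It is therefore $\alpha$ with probability $b'/(a'+b')$, independently of the lower rows, and this is the event $\pi(x)<w$. The lower rows determine the events $\{\pi(y)<w\}$ for $w<y<x$, which gives the independence. In the same way, the top symbol of the first column is $\alpha$ with probability $b'/(a'+b')$, and this is the event $\pi(w)\le x$.

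(ii) In the subtableau formed by columns $w,\dots,n$, each of the boxes $\bx{w,y}$ in question may freely be left empty or be given a $\beta$. There the symbol $\beta$ has weight $1/(b+w-1)$.
\end{proof}

\subsection{Coloured permutations}
Let $\tau$ be a random permutation of $[n]$ with each cycle coloured red or blue, chosen with probability proportional to $a^{\#\text{red cycles}}\,b^{\#\text{blue cycles}}$. We call the elements of $[n]$ \emph{letters} and the pairs $y\to\tau(y)$ \emph{arrows}. For $K\subseteq[n]$, let $\tau_K$ be obtained by deleting from the cycles all letters outside $K$.

The coloured permutation $\tau_K$ has the same kind of law on $K$. Letters can be added in any prescribed order by the Chinese restaurant process: a new letter is inserted in each given arrow with probability $1/(|K|+\theta)$, and it forms a new red or blue cycle with probability $a/(|K|+\theta)$ or $b/(|K|+\theta)$. In particular, let $K'\subseteq K$, and let $J$ be the number of letters of $K\setminus K'$ that land in $d$ given arrows of $\tau_{K'}$. Then $J$ is governed by a P\'olya urn. With rising factorials, and integers $p\ge0$,
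\begin{equation}\label{polya}
\E\bigl((J+d)\rise p\mid\tau_{K'}\bigr)=d\rise p\,\frac{(|K|+\theta)\rise p}{(|K'|+\theta)\rise p}\le 2^pd\rise p
\qquad\text{if }|K|\le2|K'|.
\end{equation}

The \emph{excursion} of $w$ is the path $w\to\tau(w)\to\cdots$ up to and including the first letter $y$ such that $w$ lies strictly between $\tau(w)$ and $y$. If there is no such letter, the excursion is the whole coloured cycle of $w$. The \emph{tip} of $w$ is the largest letter of the excursion if $\tau(w)>w$, and the smallest if $\tau(w)<w$. The following lemma is contained in \cite[Section 3, in particular Proposition 3.1]{BLV}. We recall the proof.

\begin{lemma}\label{Lbij}
Put $\pi(w)=n+1$ if $w$ is the minimum of a red cycle, and $\pi(w)=0$ if $w$ is the maximum of a blue cycle. Otherwise let $\pi(w)$ be the tip of $w$. Then $\pi$ has the law described in Lemma~\ref{Lparent}.
\end{lemma}

\begin{proof}
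Call $w$ rising if $\pi(w)>w$ and falling if $\pi(w)<w$. Condition \eqref{adm} says that $\pi$ is a forest on $[n]$ in which children have the opposite type to their parent, each rising vertex is the minimum of its subtree, and each falling vertex is the maximum of its subtree. Rising roots are mapped to $n+1$ and falling roots to $0$.

Write a red cycle as $(W_1x_1\cdots W_\ell x_\ell\,z)$, where $z$ is its minimum and $x_1>\dots>x_\ell$ are the right-to-left maxima of the string before $z$. Each $x_i$ has tip $z$. A letter of $W_i$ has the same tip as in the blue cycle $(W_ix_i)$. Cutting in this way is a bijection from red cycles on a given set to collections of blue cycles partitioning that set with its minimum removed. The symmetric statement holds for blue cycles. By induction, red and blue cycles correspond bijectively to trees with rising and falling roots, and the weights agree.
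\end{proof}

From now on $S$ is constructed from $\tau$ in this way. List the letters as
\[
w_1,w_2,w_3,w_4,\ldots=1,\ n,\ 2,\ n-1,\ldots,
\]
and call $w_t$ \emph{low} if $t$ is odd and \emph{high} if $t$ is even. Let $K_t:=\{w_1,\dots,w_t\}$ and $\tau_t:=\tau_{K_t}$, and write $\E_t$ for conditional expectation given $\tau_t$.

A \emph{word} $\omega$ is either a path $y_1\to\dots\to y_\ell$ of distinct letters or a coloured cycle. Its number of letters is denoted by $|\omega|$. It is an \emph{$r$-word} if at most $r$ of its arrows join a low and a high letter. For a word with letters in $K_t$, let $I_t(\omega)$ be the indicator that it occurs in $\tau_t$, and put $P_t(\omega):=\E I_t(\omega)$. A word without arrows always occurs. The probability $P_t(\omega)$ is invariant under permutations of the letters of $K_t$.

For $s\le t$, let $\omega|_s$ be the word obtained by deleting the letters outside $K_s$. If $\omega$ is an $r$-word, so is $\omega|_s$. We have
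\begin{equation}\label{cond}
\E_sI_t(\omega)=\frac{P_t(\omega)}{P_s(\omega|_s)}\,I_s(\omega|_s).
\end{equation}
Indeed, $\omega$ can occur only if $\omega|_s$ does, and then each further letter has a set of permitted positions whose total probability depends only on $\omega$.

\subsection{Witnesses}
Let $u<v$ and $O=O(u,v):=\{1,\dots,u\}\cup\{v,\dots,n\}$. This set has $k=k(u,v)$ letters. Let $\{w,x\}=\{u,v\}$. By definition, $w$ has tip $x$ if and only if $\tau_O$ contains arrows $w\to x\to y$, where either $y=w$ or $w$ is strictly between $x$ and $y$. In that case $\tau_O$ also determines $\pi(w)$. Explicitly,
\begin{equation}\label{rule}
\begin{aligned}
\bx{u,v}\text{ contains }\alpha&\iff\tau_O\text{ has }u\to v\to y,\ y<u,\text{ or a blue cycle }(u\,v),\\
\bx{u,v}\text{ contains }\beta&\iff\tau_O\text{ has }v\to u\to y,\ y>v,\text{ or a red cycle }(u\,v).
\end{aligned}
\end{equation}

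Let $t=t(u,v)$ be the first time at which $K_t\supseteq O$. If $u$ is low and $v$ is high, then $w_t\in\{u,v\}$, and otherwise $t=n$. In both cases the letters of $K_t\setminus O$ are all low or all high, and at least one of $u,v$ is of the same kind. Hence
\begin{equation}\label{kt}
k\le t\le2k .
\end{equation}

If $w$ has tip $x$, the \emph{witness} of $w$ is its excursion $\omega$ in $\tau_t$, and $t$ is the \emph{time} of the witness. It arises from $w\to x\to y$ by inserting letters of $K_t\setminus O$ in the two arrows. Thus it is a $4$-word, and it contains $w_t$ if $t<n$. The witness of a fixed point of $\tau$ is its coloured cycle, at time $n$. For every possible value $(t,\omega)$ of the time and the witness of $w$, this value is taken exactly when $I_t(\omega)=1$, and it determines $\pi(w)$.

\begin{lemma}\label{Lwit}
With this notation, let $\mathcal E$ be the event that $w$ has tip $x$, and let $\omega$ be the witness of $w$.
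\begin{enumerate}
\item[(i)] On $\mathcal E$ we have $\E(|\omega|^p\mid\tau_O)\le C_p$ for every $p\ge0$.
\item[(ii)] If $Y$ is a set of $h\le2$ letters different from $u$ and $v$, then
\[
\E\bigl(|\omega|^3;\ \mathcal E,\ \omega\text{ contains }Y\bigr)\le Ck^{-1-h}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{polya} and \eqref{kt}. For (ii), we may assume $Y\subseteq K_t$. A letter of $Y\cap O$ must be the letter $y$. The event $\mathcal E$ has probability at most $C/k$, and at most $C/k^2$ if $y\ne w$ is prescribed. Next insert the letters of $Y\setminus O$. Each lands in the excursion with conditional probability at most $3/k$. Finally insert the remaining letters and apply \eqref{polya} with $d\le4$.
\end{proof}

\section{The martingale}\label{Smart}

In the first two lemmas of this section the constants may depend on $p$, $q$ and~$r$.

\begin{lemma}\label{Lsum}
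Let $p,r\ge0$. In the following sums, $\omega$ runs over $r$-words with letters in $K_t$.
\begin{enumerate}
\item[(i)] For a non-empty word $\eta$ with letters in $K_t$,
\[
\sum_{\omega\supseteq\eta}|\omega|^pP_t(\omega)\le C|\eta|^{p+2}P_t(\eta),
\]
where $\omega\supseteq\eta$ means that $\eta$ is $\omega$ or a path in $\omega$. In particular, $\sum_{\omega\ni w_t}|\omega|^pP_t(\omega)\le C$.
\item[(ii)] If $s<t$ and $\eta$ is a word with letters in $K_s$ and at least one arrow, then
\begin{align*}
\sum_{\omega|_s=\eta}|\omega|^pP_t(\omega)&\le C|\eta|^{p}\,\frac st\,P_s(\eta),\\
\sum_{\omega|_s=\eta,\ \omega\ni w_t}|\omega|^pP_t(\omega)&\le C|\eta|^{p+1}\frac s{t^2}\,P_s(\eta).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\omega$ consists of the letters of $\eta$ and $j\ge0$ new letters. These come from a pool of $m$ letters, which is $K_t\setminus\eta$ in (i) and $K_t\setminus K_s$ in (ii). Let $\Sigma_j$ be the sum of $P_t(\omega)$ over all words with $j$ new letters such that $\omega\supseteq\eta$, respectively $\omega|_s=\eta$, with no other restriction. By invariance, every sequence of $j$ distinct new letters contributes equally to $\Sigma_j$.

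Suppose that at most $3m/4$ letters of the pool are low and at most $3m/4$ are high, and draw $j$ letters without replacement. Each of the first $\lfloor j/8\rfloor$ draws is of a prescribed kind with conditional probability at most $6/7$. The new letters of an $r$-word change kind at most $r$ times, and at most $2(j+1)^r$ patterns of low and high do so. Hence the $r$-words contribute at most
\begin{equation}\label{frac}
Ce^{-cj}\,\Sigma_j .
\end{equation}

(i) If $\eta$ occurs, then at most $j+1$ paths and one cycle containing it with $j$ new letters occur. Thus $\Sigma_j\le(j+2)P_t(\eta)$. If $t\ge8$ and $|\eta|\le t/4$, then \eqref{frac} applies and we sum over $j$. Otherwise $t\le8|\eta|$, and it suffices to use $j\le|\omega|\le t$.

(ii) Now $m=t-s$, and \eqref{frac} applies (trivially so if $m=1$). Condition on $I_s(\eta)=1$. At most $j+1$ of the words counted in $\Sigma_j$ occur. If one does, then any fixed arrow of $\eta$ has received at most $j$ letters. With falling factorials, the probability that an arrow receives exactly $i$ letters is
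\[
\frac{(s+\theta-1)\,(m)_i}{(t+\theta-1)_{i+1}}\le\frac{s+1}{t-1-i}\qquad(i<t-1).
\]
The probability that it receives at most $j$ letters is therefore at most $C(j+1)s/t$; this bound is trivial when $j+1>t/4$. So
\[
\Sigma_j\le C(j+1)^2\,\frac st\,P_s(\eta),
\]
which gives the first estimate.

If $j\ge1$, some new letter must land in one of the at most $2|\eta|$ arrows of $\tau_s$ that touch $\eta$. This has probability at most $2|\eta|m/s$. Since $\min(s/t,m/s)\le4sm/t^2$, we get
\[
\Sigma_j\le C(j+1)^2|\eta|\,\frac{sm}{t^2}\,P_s(\eta).
\]
At least $m/2$ letters of the pool are of the same kind as $w_t$. Given the pattern of low and high, the letter $w_t$ is thus drawn with probability at most $2j/m$. Including this factor in \eqref{frac} gives the second estimate.
\end{proof}

For a family $\gamma=(\gamma_t(\omega))$ of real coefficients, define
\[
\|\gamma\|_p^2:=\sum_t\sum_\omega|\omega|^p\gamma_t(\omega)^2P_t(\omega).
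\]

\begin{lemma}\label{Lrep}
Let $n'\le n$ and $F=\sum_{t\le n'}\sum_\omega\gamma_t(\omega)I_t(\omega)$. Assume that only $r$-words appear, that they contain $w_t$ when $t<n'$, and that $|\gamma_t(\omega)|\le\epsilon|\omega|^q$. Then
\[
F-\E F=\sum_{s\le n'}(H_s-\E_{s-1}H_s),\qquad H_s=\sum_{\omega\ni w_s}h_s(\omega)I_s(\omega),
\]
where only $(r+2)$-words appear in $H_s$ and, for every $p\ge0$,
\[
|h_s(\omega)|\le C\epsilon|\omega|^{q+1},\qquad\|h\|_p^2\le C\bigl(\|\gamma\|_{p+3}^2+\epsilon^2\bigr).
\]
\end{lemma}

\begin{proof}
For a word $\eta$ with letters in $K_s$ and at least one arrow, put
\[
g_s(\eta):=\sum_{t\ge s}\ \sum_{\omega|_s=\eta}\gamma_t(\omega)\frac{P_t(\omega)}{P_s(\eta)} .
\]
By \eqref{cond}, $\E_sF$ differs from $\sum_\eta g_s(\eta)I_s(\eta)$ by a function of $\tau_{s-1}$. If $w_s\notin\eta$, then $I_s(\eta)=I_{s-1}(\eta)-\sum_{\eta'}I_s(\eta')$, where $\eta'$ runs over the words obtained by inserting $w_s$ in an arrow of $\eta$. Hence $\E_sF-\E_{s-1}F=H_s-\E_{s-1}H_s$ with
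\[
H_s:=\sum_{\eta\ni w_s}g_s(\eta)I_s(\eta)-\sum_{\eta\not\ni w_s}g_s(\eta)\sum_{\eta'}I_s(\eta').
\]
Each word appears at most twice here.

Use the second estimate of Lemma~\ref{Lsum}(ii) for $s<t<n'$ and the first for $t=n'$. Summing over the words allowed in $F$, we obtain
\[
\sum_{t\ge s}\ \sum_{\omega|_s=\eta}\Bigl(\frac ts\Bigr)^{1/2}|\omega|^p\,\frac{P_t(\omega)}{P_s(\eta)}\le C|\eta|^{p+1}.
\]
With $p=q$ this gives the bound on $|h_s|$. With $p=0$ and the Cauchy--Schwarz inequality it gives
\begin{equation}\label{hardy}
g_s(\eta)^2P_s(\eta)\le C|\eta|\sum_{t\ge s}\ \sum_{\omega|_s=\eta}\Bigl(\frac st\Bigr)^{1/2}\gamma_t(\omega)^2P_t(\omega).
\end{equation}

If $w_s\notin\eta$ and $\eta$ has $d\le s-2$ arrows, then
\[
\sum_{\eta'}P_s(\eta')=\frac d{s+\theta-1-d}\,P_s(\eta)\le\frac{3|\eta|^2}s\,P_s(\eta).
\]
In the remaining case $d=s-1$, each $\eta'$ is a cycle of length $s$. By Lemma~\ref{Lsum}(i) with exponent $p+2q+4$, these words contribute at most $C\epsilon^2\sum_ss^{-2}$ to $\|h\|_p^2$. Consequently, by \eqref{hardy},
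\begin{align*}
\|h\|_p^2&\le C\epsilon^2+C\sum_{s,\eta}|\eta|^pg_s(\eta)^2P_s(\eta)\Bigl(\ind{w_s\in\eta}+\frac{|\eta|^2}s\Bigr)\\
&\le C\epsilon^2+C\sum_{t,\omega}|\omega|^{p+1}\gamma_t(\omega)^2P_t(\omega)\sum_{s\le t}\Bigl(\frac st\Bigr)^{1/2}\Bigl(\ind{w_s\in\omega}+\frac{|\omega|^2}s\Bigr).
\end{align*}
The last sum over $s$ is at most $3|\omega|^2$.
\end{proof}

\begin{definition}
Let $V\ge1$ be given. A sequence $G=(G_t)_{t=1}^n$ is \emph{regular} if $G_t=\sum_{\omega\ni w_t}g_t(\omega)I_t(\omega)$, where only $C$-words appear,
\[
|g_t(\omega)|\le C|\omega|^C,\qquad\text{and}\qquad\|g\|_p^2\le C_pV\quad\text{for every }p\ge0 .
\]
\end{definition}

In the next lemma, the constants in the conclusions depend only on the constants in this definition. We shall start with absolute constants and use the lemma a fixed number of times, so all constants remain absolute.

\begin{lemma}\label{Lreg}
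Let $G$ and $G'$ be regular.
\begin{enumerate}
\item[(i)] $\sum_t\E G_t^2\le CV$.
\item[(ii)] The sequences $(G_t\pm G'_t)$, $(G_t-\E G_t)$ and $(G_tG'_t)$ are regular.
\item[(iii)] There is a regular sequence $H$ with $\E H_t=0$ such that
\[
\sum_t(\E_{t-1}G_t-\E G_t)=\sum_t(H_t-\E_{t-1}H_t).
\]
In particular, $\Var\bigl(\sum_t\E_{t-1}G_t\bigr)\le CV$.
\item[(iv)] $\sum_t\Var(\E_{t-1}G_t)\le C\log(2V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At most $\ell+1$ words of length $\ell$ containing $w_t$ occur in $\tau_t$. Thus $\sum_{\omega\ni w_t}|\omega|^{-3}I_t(\omega)\le C$, and Cauchy--Schwarz gives
\begin{equation}\label{L2}
\sum_t\E G_t^2\le C\|g\|_3^2 .
\end{equation}

(ii) The claim for sums and differences is clear. A constant is a multiple of the indicator of the one-letter path $w_t$. Since $|\E G_t|\le C$ by Lemma~\ref{Lsum}(i), and $\sum_t(\E G_t)^2\le CV$, the sequence $(\E G_t)$ is regular.

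If two words containing $w_t$ can occur together, their union is a path or a cycle. The product of their indicators is then the indicator of the union, summed over the two colours if it is a cycle whose colour is not prescribed. The union is a $C$-word, and a word $\omega$ contains at most $|\omega|^2+1$ words. Hence the coefficients $g''$ of $G_tG'_t$ satisfy
\[
g''_t(\omega)^2\le C|\omega|^C\sum_{\eta\subseteq\omega}g_t(\eta)^2 .
\]
This gives the pointwise bound. Summing over $\omega\supseteq\eta$ by Lemma~\ref{Lsum}(i) gives $\|g''\|_p^2\le C_p\|g\|_{p+C}^2$.

(iii) Write $\sum_t\E_{t-1}G_t=\sum_tG_t-\sum_t(G_t-\E_{t-1}G_t)$, apply Lemma~\ref{Lrep} to $\sum_tG_t$, and centre by (ii). The variance bound follows from (i) and the orthogonality of martingale differences.

(iv) Let $z_t:=\sum_\omega|\omega|^7g_t(\omega)^2P_t(\omega)$. Then $z_t\le C$ and $\sum_tz_t\le CV$. For $t\ge2$, \eqref{cond} shows that $\E_{t-1}G_t$ is a constant plus $\sum_\eta\gamma(\eta)I_{t-1}(\eta)$, where $\eta$ has at least one arrow and
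\[
\gamma(\eta):=\frac1{t+\theta-1}\sum_{\omega\ni w_t,\ \omega|_{t-1}=\eta}g_t(\omega).
\]
This sum has at most $|\eta|+1$ terms, and $P_{t-1}(\eta)=(t+\theta-1)P_t(\omega)$ for each of them. Thus $\|\gamma\|_6^2\le Cz_t/t$. Lemma~\ref{Lrep} with $n'=t-1$ and $\epsilon=C/t$, together with \eqref{L2}, yields
\[
\Var(\E_{t-1}G_t)\le C(z_t/t+t^{-2}).
\]
Now sum separately over $t\le V$ and $t>V$.
\end{proof}

\begin{lemma}\label{LX}
For every sum $X$ of the form \eqref{Xf} there is a regular sequence $H$, with absolute constants, such that $\E H_t=0$ and
\[
X-\E X=\sum_t(H_t-\E_{t-1}H_t).
\]
In particular, $\Var X\le CV$.
\end{lemma}

\begin{proof}
Centre each $f_w$, so that $|f_w|\le1$ and $\E f_w(\pi(w))=0$. Expand $f_w(\pi(w))$ according to the time and the witness $\omega_w$ of $w$. This writes $X$ in the form required by Lemma~\ref{Lrep}, with $n'=n$ and $r=4$. A word is a witness of at most two letters: the first letter of a path, or the extreme letters of a cycle. Hence $|\gamma_t(\omega)|\le2$, and by Lemma~\ref{Lwit}(i),
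\[
\|\gamma\|_p^2\le2\sum_w\E\bigl(f_w(\pi(w))^2|\omega_w|^p\bigr)\le C_pV .
\]
The result follows from Lemmas \ref{Lrep} and~\ref{Lreg}.
\end{proof}

\section{Conditional independence}\label{Scond}

We next find a conditioning that makes the summands of $X$ independent and retains a fixed proportion of their variance. This is a classical route to local limit theorems for Gibbs fields, see \cite{DT}.

\begin{lemma}\label{Lcond}
For every sum $X$ of the form \eqref{Xf} there is a $\sigma$-field $\cG$ such that $\pi(1),\dots,\pi(n)$ are conditionally independent given $\cG$, and
\[
\P\bigl(\Var(X\mid\cG)<cV\bigr)\le C/V .
\]
\end{lemma}

\begin{proof}
We may assume that $V$ is large. Let $\mu_w$ be a median of $f_w(\pi(w))$, and let $g_w$ be whichever of the functions $(f_w-\mu_w)_+^2$ and $(f_w-\mu_w)_-^2$ has the larger mean at $\pi(w)$. Then $0\le g_w\le1$ and $\P(g_w(\pi(w))=0)\ge\frac12$. Since a median is within one standard deviation of the mean,
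\[
\tfrac12\Var f_w(\pi(w))\le\E g_w(\pi(w))\le2\Var f_w(\pi(w)).
\]
Moreover,
\begin{equation}\label{gf}
g_w(x)\le\bigl(f_w(x)-f_w(y)\bigr)^2\qquad\text{whenever }g_w(y)=0 .
\end{equation}

Write $\rho=\rho_w:=\min(w,n+1-w)$, and let $W:=\{w:\rho_w\ge V/20\}$. At most $V/10$ letters are outside $W$, so
\[
\Gamma:=\sum_{w\in W}\E g_w(\pi(w))\ge V/3 .
\]
Below we consider only $w\in W$, so $\rho$ is large. Let $\cA_w$ be the random set of all $x\in\{0,\dots,n+1\}$ such that $w$ is strictly between $x$ and $\pi(x)$.

\smallskip
\emph{Step 1: alternative parents.}
If $n\le10\rho$, let $Q_w:=[n]\setminus\{w\}$. Otherwise let $Q_w$ consist of the $8\rho$ letters farthest from $w$. By \eqref{marg}, Lemma~\ref{Lcol}(i) and symmetry, every value of $\pi(w)$ has probability at most $1/(\rho-1)$. If $n>10\rho$ and, say, $w=\rho$, the same lemma gives $\P(\pi(w)\le n-8\rho)\le\frac18$. Thus $\P(\pi(w)\notin Q_w)\le\frac14$ in all cases. It follows that
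\[
Z_w:=\{x\in Q_w:g_w(x)=0\}\qquad\text{satisfies}\qquad|Z_w|\ge\rho/5 .
\]
For $x\in Q_w$ we have $k(w,x)\le10\rho$, so $\P(x\in\cA_w)\ge1/11$ by Lemma~\ref{Lcol}(i) and symmetry.

There is a deterministic set $R\subseteq W$ such that
\begin{equation}\label{R}
\sum_{w\in R}\E\bigl(g_w(\pi(w));\,\pi(w)\notin R\bigr)\ge\frac\Gamma8,
\qquad|Z_w\setminus R|\ge\frac{\rho_w}{20}\quad(w\in W).
\end{equation}
Indeed, choose $R$ uniformly among the subsets of $W$. The sum in \eqref{R} is at most $\Gamma$ and has mean at least $\Gamma/4$, so the first condition holds with probability at least $1/7$. By Chernoff's bound, the second fails with probability at most $\sum_{w\in W}e^{-c\rho_w}\le Ce^{-cV}$.

Fix such a set $R$, and let $\mathcal E_w$ be the event
\[
|(\cA_w\cap Z_w)\setminus R|\ge\rho/1000 .
\]
At least $\rho/40$ elements of $Z_w\setminus R$ lie on one side of $w$, and they belong to $\cA_w$ independently. Chernoff's bound shows that all the events $\mathcal E_w$, $w\in W$, hold with probability at least $1-Ce^{-cV}$.

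\smallskip
\emph{Step 2: the conditioning.}
Let $R^*:=\{w\in R:\pi(w)\notin R\}$, and let $\cG$ be generated by $R^*$ and the values of $\pi$ outside $R^*$. No element of $R^*$ is a child of another, so each condition in \eqref{adm} involves at most one of the unrevealed values. By Lemma~\ref{Lparent}, these values are conditionally independent. For $w\in R^*$, the conditional law of $\pi(w)$ is proportional to $\nu$ on the $\cG$-measurable set
\[
\cC_w:=\{x\in\cA_w\setminus R:\text{all children of $w$ are strictly between $w$ and $x$}\}.
\]
Let $\cC'_w$ be the set of $x\in\cC_w$ such that at most $20\rho$ elements of $\cC_w$ are strictly between $w$ and $x$. Then $|\cC'_w|\le40\rho+2$.

Suppose that $w\in R^*$ and $|\cC_w\cap Z_w|\ge\rho/1000$. Let $\bar f:=\E(f_w(\pi(w))\mid\cG)$. By \eqref{gf}, for $y\in Z_w$,
\[
g_w(x)\le2(f_w(x)-\bar f)^2+2(f_w(y)-\bar f)^2 .
\]
Average over $y\in\cC_w\cap Z_w$, where $\nu(y)=1$, and sum over $x\in\cC'_w$ with weights $\nu(x)\le1$. Since $|\cC'_w|\le C|\cC_w\cap Z_w|$, we obtain
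\begin{equation}\label{cvar}
\E\bigl(g_w(\pi(w))\ind{\pi(w)\in\cC'_w}\mid\cG\bigr)\le C\Var\bigl(f_w(\pi(w))\mid\cG\bigr).
\end{equation}

\smallskip
\emph{Step 3: good letters.}
List the letters strictly between $w$ and $\pi(w)$ that are children of $w$ or belong to $\cA_w$, starting with the one nearest to $\pi(w)$. Call $w$ \emph{good} if none of the first $10\rho$ entries is a child and, when the list has more than $20\rho$ entries, one of the first $20\rho$ is a child.

Let $w\in R^*$ be good. An element of $\cC_w$ strictly between $w$ and $\pi(w)$ precedes all children in the list, so $\pi(w)\in\cC'_w$. We also have $(\cA_w\cap Q_w)\setminus R\subseteq\cC_w$. This is clear if $w$ has no children. If it has children, they are at distance more than $10\rho$ from $\pi(w)$. Then $n>10\rho$, the set $Q_w$ is on the same side of $w$ as $\pi(w)$, and the children lie between $w$ and $Q_w$.

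Thus the $\cG$-measurable hypothesis of \eqref{cvar} holds whenever $w\in R^*$ is good and $\mathcal E_w$ occurs. Summing over $w$, we get
\begin{equation}\label{Ypp}
\Var(X\mid\cG)\ge c\E(Y''\mid\cG),\qquad Y'':=\sum_{w\in R^*}g_w(\pi(w))\ind{w\text{ is good},\ \mathcal E_w}.
\end{equation}

\smallskip
\emph{Step 4: concentration.}
Let $Y:=\sum_{w\in R^*}g_w(\pi(w))$, and let $Y'$ be the same sum over good letters only. By \eqref{R}, $\E Y\ge V/24$. Since $Y$ has the form \eqref{Xf}, Lemma~\ref{LX} gives $\Var Y\le CV$.

Condition on columns $w+1,\dots,n$ and on a value $\pi(w)>w$. By Lemma~\ref{Lcol}(ii), the list in Step 3 is determined, and its entries are children independently with probability $1/(w+b)\le1/\rho$. If the list has more than $20\rho$ entries, then $w=\rho$, and this probability is at least $1/(\rho+1)$. Hence the conditional probability $\chi_w$ that $w$ is good is at least $c$. The sum
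\[
Y_+:=\sum_{w\in R}g_w(\pi(w))\ind{\pi(w)\notin R,\ \pi(w)>w}\bigl(\ind{w\text{ is good}}-\chi_w\bigr)
\]
consists of martingale differences when the columns are revealed from right to left. Therefore $\E Y_+^2\le\sum_w\E g_w(\pi(w))\le2V$. The terms with $\pi(w)<w$ give, by symmetry, a sum $Y_-$ with the same bound.

Now $Y'\ge cY+Y_++Y_-$, so Chebyshev's inequality gives $\P(Y'<cV)\le C/V$. By Step 1 the same holds for $Y''$. By Markov's inequality, $\P(Y''<cV\mid\cG)\le\frac12$ outside an event of probability at most $C/V$. The lemma follows from \eqref{Ypp}.
\end{proof}

\section{Proofs of Theorems \ref{Tmain} and \ref{Tvar}}\label{Spf}

Let $X$ have the form \eqref{Xf}, with mean $\mu$ and variance $\sigma^2$, and put $\varphi(\xi):=\E e^{\ii\xi(X-\mu)}$.

\begin{proof}[Proof of Theorem~\ref{Tvar}]
Lemma~\ref{LX} gives $\sigma^2\le CV$, and Lemma~\ref{Lcond} gives $\sigma^2\ge\E\Var(X\mid\cG)\ge cV-C$.
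\end{proof}

If $Z$ takes values in an interval of length $1$ and $Z'$ is an independent copy, then for $|\xi|\le\pi$,
\[
|\E e^{\ii\xi Z}|^2=\E\cos\bigl(\xi(Z-Z')\bigr)\le1-c\xi^2\Var Z .
\]
Applying this conditionally on $\cG$ to each summand of $X$, we obtain from Lemma~\ref{Lcond}
\begin{equation}\label{decay}
|\varphi(\xi)|\le e^{-cV\xi^2}+C/V,\qquad|\xi|\le\pi .
\end{equation}

For small $\xi$ we use the exponential martingale familiar from proofs of the martingale central limit theorem, see for example \cite{HH}. To get the correct rate we carry the expansion to third order.

\begin{lemma}\label{Lexp}
Let $V$ be sufficiently large, and put $\Lambda:=\log V$. There is a real number $\kappa$ with $|\kappa|\le CV$ such that, for $0<|\xi|\le\Lambda V^{-1/2}$,
\[
\varphi(\xi)=e^{-\sigma^2\xi^2/2}\Bigl(1-\frac{\ii\kappa\xi^3}6\Bigr)+O\Bigl(\frac{\Lambda^6}V\Bigr).
\]
\end{lemma}

\begin{proof}
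Put $\varepsilon:=\Lambda^6/V$. We write $O_1(x)$ for a random variable whose absolute value has mean at most $Cx$.

Take $H$ from Lemma~\ref{LX}, and set $M_t:=\E_{t-1}H_t$, $\Delta_t:=H_t-M_t$ and $v_t:=\E_{t-1}\Delta_t^2$. Thus $X-\mu=\sum_t\Delta_t$. By Lemma~\ref{Lreg}(ii) and (iii), there is a centred regular sequence $H'$ such that
\[
B:=\sum_t\bigl(\E_{t-1}H_t^2-\E H_t^2\bigr)=\sum_t\Delta'_t,
\]
where $\Delta'_t:=H'_t-M'_t$ and $M'_t:=\E_{t-1}H'_t$. We have $\E B^2\le CV$, and by Lemma~\ref{Lreg}(iv), $\sum_t\E(M_t^2+M_t'^2)\le C\Lambda$.

We claim that, for some constants $\kappa_1,\kappa_2=O(V)$,
\begin{align}
\sum_tv_t&=\sigma^2+B+O_1(\Lambda),\label{b1}\\
\sum_t\E_{t-1}\Delta_t^3&=\kappa_1+O_1\bigl(\sqrt{V\Lambda}\bigr),\label{b2}\\
\sum_t\E_{t-1}(\Delta_t\Delta'_t)&=\kappa_2+O_1\bigl(\sqrt V\bigr).\label{b3}
\end{align}
The first follows from $v_t=\E_{t-1}H_t^2-M_t^2$ and $\E\sum_tv_t=\sigma^2$. For the other two, apply Lemma~\ref{Lreg}(iii) to $(H_t^3)$ and $(H_tH'_t)$. Replacing $H,H'$ by $\Delta,\Delta'$ changes the sums by at most $5\sum_t|M_t|\E_{t-1}H_t^2$ and $\sum_t|M_tM'_t|$. By Cauchy--Schwarz, these are $O_1(\sqrt{V\Lambda})$ and $O_1(\Lambda)$. This proves the claim.

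Similarly, $U:=\sum_t\E_{t-1}(H_t^2+H_t^4+H_t'^2)$ satisfies $\E U^2\le CV^2$, and
\begin{equation}\label{U}
\sum_t\E_{t-1}\bigl(|\Delta_t|^3+\Delta_t^4+\Delta_t'^2+|\Delta_t\Delta'_t|\bigr)\le CU .
\end{equation}

Let $\zeta$ be the largest $t\in\{0,\dots,n\}$ such that
\[
\sum_{s\le t}v_s\le\sigma^2+\xi^{-2}\qquad\text{and}\qquad|\xi|^3\sum_{s\le t}\E_{s-1}|\Delta_s|^3\le1 .
\]
The event $\{t\le\zeta\}$ is determined by $\tau_{t-1}$. By \eqref{b1}, \eqref{U} and Markov's inequality,
\[
\P(\zeta<n)\le C(\xi^4V+\xi^2\Lambda+\xi^6V^2)\le C\varepsilon .
\]

Let $\psi_t:=\E_{t-1}e^{\ii\xi\Delta_t}$. For $t\le\zeta$ we have $\xi^2v_t\le1$, so $|\psi_t-1|\le\xi^2v_t/2\le\frac12$. Taylor's formula gives
\begin{equation}\label{logpsi}
\log\psi_t=-\frac{\xi^2}2v_t-\frac{\ii\xi^3}6\E_{t-1}\Delta_t^3+O\bigl(\xi^4\E_{t-1}\Delta_t^4\bigr),
\end{equation}
and also $\log\psi_t=-\xi^2v_t/2+O(|\xi|^3\E_{t-1}|\Delta_t|^3)$. By the latter estimate and the definition of $\zeta$, the martingale
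\[
T_t:=e^{-\sigma^2\xi^2/2}\prod_{s\le\min(t,\zeta)}\frac{e^{\ii\xi\Delta_s}}{\psi_s}
\]
satisfies $|T_t|\le C$. Write $T:=T_n$, so that $\E T=e^{-\sigma^2\xi^2/2}$.

Put $z_1:=-\xi^2B/2-\ii\xi^3\kappa_1/6$, so that $\E|z_1|^2\le C\varepsilon$. By \eqref{b1}, \eqref{b2}, \eqref{U} and \eqref{logpsi}, on $\{\zeta=n\}$ we have
\[
e^{\ii\xi(X-\mu)}=Te^{z},\qquad z=z_1+z_2,\qquad\E(|z_2|;\,\zeta=n)\le C\varepsilon .
\]
Both $T$ and $Te^z$ are bounded on this event. Hence
\[
|T(e^z-1-z)|\le C\min(|z|,|z|^2)\le C(|z_1|^2+|z_2|).
\]
On $\{\zeta<n\}$ we use $|e^{\ii\xi(X-\mu)}-T(1+z_1)|\le C(1+|z_1|^2)$. Taking expectations,
\begin{equation}\label{phi1}
\varphi(\xi)=\Bigl(1-\frac{\ii\xi^3\kappa_1}6\Bigr)\E T-\frac{\xi^2}2\E(TB)+O(\varepsilon).
\end{equation}

It remains to estimate $\E(TB)$. By the martingale property,
\[
\E(TB)=\sum_t\E(T_t\Delta'_t)=\E\Bigl(T\sum_{t\le\zeta}\psi_t^{-1}\E_{t-1}\bigl(e^{\ii\xi\Delta_t}\Delta'_t\bigr)\Bigr).
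\]
For $t\le\zeta$ we have $\psi_t^{-1}=1+O(|\xi|\sqrt{v_t})$. Since $\E_{t-1}\Delta'_t=0$, it follows that
\[
\psi_t^{-1}\E_{t-1}\bigl(e^{\ii\xi\Delta_t}\Delta'_t\bigr)=\ii\xi\E_{t-1}(\Delta_t\Delta'_t)+O\bigl(\xi^2\E_{t-1}(\Delta_t^4+\Delta_t'^2)\bigr).
\]
Using \eqref{b3}, \eqref{U} and $\E(U;\,\zeta<n)\le CV\sqrt\varepsilon$, we find
\[
\E(TB)=\ii\xi\kappa_2\E T+O\bigl(|\xi|\sqrt V+|\xi|V\sqrt\varepsilon+\xi^2V\bigr).
\]
After multiplication by $\xi^2$ the error is $O(\varepsilon)$. Thus \eqref{phi1} gives the lemma with $\kappa=\kappa_1+3\kappa_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Both estimates are trivial when $\sigma$ is bounded. So assume that $\sigma$ is large, in which case $cV\le\sigma^2\le CV$ by Theorem~\ref{Tvar}. Put
\[
d(\xi):=|\varphi(\xi)-e^{-\sigma^2\xi^2/2}|.
\]
We always have $d(\xi)\le\sigma^2\xi^2$. By Lemma~\ref{Lexp} and \eqref{decay},
\[
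d(\xi)\le
\begin{cases}
CV|\xi|^3e^{-\sigma^2\xi^2/2}+C\Lambda^6/V,&|\xi|\le\Lambda V^{-1/2},\\
C/V,&\Lambda V^{-1/2}<|\xi|\le\pi .
\end{cases}
\]
Using $d(\xi)\le\sigma^2\xi^2$ for $|\xi|\le1/V$, we obtain
\[
\int_{-\pi}^\pi\frac{d(\xi)}{|\xi|}\,\mathrm d\xi\le\frac C\sigma,\qquad\int_{-\pi}^\pi d(\xi)\,\mathrm d\xi\le\frac C{\sigma^2}.
\]
Esseen's smoothing inequality \cite[Section XVI.3]{Feller} bounds the left side of \eqref{BE} by a constant times the first integral, plus $C/\sigma$. If $X$ is a count, it is integer-valued. Fourier inversion then bounds the left side of \eqref{LLT} by the second integral plus $\int_{|\xi|>\pi}e^{-\sigma^2\xi^2/2}\,\mathrm d\xi$, which is also $O(\sigma^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Ciff}]
The first assertion follows from Theorem~\ref{Tmain} and Remark~\ref{Ratom}. For $N_\alpha(D)$, the variable $X_j$ is an indicator with mean $p_j$, so Theorem~\ref{Tvar} gives the criterion. Finally, consider a fixed linear combination of standardized linear statistics whose variances tend to infinity. Its coefficients in \eqref{lin} tend uniformly to $0$, and its variance converges by assumption. It has a normal limit, by \eqref{BE} after rescaling if the limiting variance is positive, and trivially otherwise. The Cram\'er--Wold device completes the proof.
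\end{proof}

\section{Proofs of Theorems \ref{Tind} and \ref{TPo}}\label{Spo}

We make the boxes independent one at a time, as in \cite{Serfling}, using a coupling of the kind familiar from the Stein--Chen method \cite{BHJ}.

Let $\omega$ be a word with letters in $K_t$. Define a coloured permutation $\tau^\omega$ of $K_t$ as follows. If $\omega$ is a path, delete all its letters except the last from $\tau_t$, and reinsert them in order immediately before the last. If $\omega$ is a cycle, delete all its letters and add $\omega$ as a separate cycle. Contracting the path, or removing the cycle, is a bijection that preserves weights up to a constant factor. Hence $\tau^\omega$ has the law of $\tau_t$ conditioned on $I_t(\omega)=1$.

\begin{lemma}\label{Lcouple}
Let $e'=\bx{u',v'}$ be a box off the diagonal with $t(u',v')\le t$, and put $k':=k(u',v')$. Suppose that $\omega$ contains exactly $h$ of the letters $u',v'$. Then the contents of $e'$ given by \eqref{rule} for $\tau_t$ and for $\tau^\omega$ differ with probability at most $C|\omega|^3(k')^{h-2}$.
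\end{lemma}

\begin{proof}
This is trivial if $h=2$ or $|\omega|>k'/4$. Otherwise let $O':=O(u',v')$, and let $O''$ be the set of letters of $O'$ outside $\omega$. Thus $|O''|\ge3k'/4$. The box can be filled only if $u'$ and $v'$ are adjacent in the permutation induced on $O'$.

If $h=1$, this has probability at most $C/k'$ for both $\tau_t$ and $\tau^\omega$, since both laws are invariant under permutations of $O''$.

Let $h=0$. Both permutations induce $\tau_{O''}$ on $O''$. By \eqref{rule}, the contents can differ only if $u'$ and $v'$ are adjacent in $\tau_{O''}$ and, in $\tau_t$ or in $\tau^\omega$, a letter of $\omega$ lies in one of the two arrows of $\tau_{O''}$ leaving $u'$ and $v'$. If this happens in $\tau^\omega$, then $\omega$ is a path and its last letter lies in the same arrow in $\tau_t$. So it suffices to consider $\tau_t$. Adjacency has probability at most $C/k'$. Given $\tau_{O''}$, each letter of $\omega$ lands in one of the two arrows with probability at most $C/k'$. The total is at most $C|\omega|/(k')^2$.
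\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tind}]
Order the boxes $e=\bx{u,v}$ of $D$ by increasing $t(u,v)$, breaking ties arbitrarily. Let $S_{<e}$ denote the contents of the boxes before $e$. By the triangle inequality, the distance in the theorem is at most
\[
\sum_{e\in D}\sum_y\P(S(e)=y)\,\dtv\bigl(\cL(S_{<e}\mid S(e)=y),\cL(S_{<e})\bigr),
\]
where $y$ runs over the three possible contents. For fixed $e$, the three signed measures
\[
\P(S(e)=y)\bigl(\cL(S_{<e}\mid S(e)=y)-\cL(S_{<e})\bigr)
\]
sum to zero. The term for the empty box is therefore at most the sum of the other two.

Fix $e=\bx{u,v}$, with $t=t(u,v)$ and $k=k(u,v)$. Split the events $\{S(e)=\alpha\}$ and $\{S(e)=\beta\}$ according to the witness of $u$ and of $v$, respectively. Let $\Omega_e$ be the set of witnesses that arise. By convexity and Lemma~\ref{Lcouple}, the contribution of $e$ is at most
\[
C\sum_{e'<e}\ \sum_{\omega\in\Omega_e}P_t(\omega)\,|\omega|^3(k')^{h(\omega,e')-2},
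\]
where $h(\omega,e')$ is the number of letters of $e'$ in $\omega$.

By \eqref{kt}, $k'\le2k$. If $e$ and $e'$ have no letter in common, Lemma~\ref{Lwit}(ii) and \eqref{marg} bound the inner sum by
\[
C\sum_{h=0}^2k^{-1-h}(k')^{h-2}\le\frac C{k(k')^2}\le Cp_ep_{e'}^2 .
\]
If they have one letter in common, the bound is
\[
C\Bigl(\frac1{kk'}+\frac1{k^2}\Bigr)\le Cp_ep_{e'} .
\]
The boxes having $w$ as a letter are those in row $w$ or column $w$. Hence the total is at most
\[
C\lambda\sum_{e\in D}p_e^2+C\sum_{w=1}^n\Bigl(\sum_{e\in D,\ e\ni w}p_e\Bigr)^2\le C(1+\lambda)\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TPo}]
Now $a,b\ge0$ are arbitrary, and we may assume $k\ge3$. The line has $k-1$ boxes, no two in the same row or column. Each is filled with probability $p=1/(k+\theta-1)$. Thus $\lambda\le1$ and $\delta=2(k-1)p^2\le C/k$, and Theorem~\ref{Tind} gives the first assertion.

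For a single box, the pair of indicators of $\alpha$ and $\beta$ is within total variation distance $p^2$ of a pair of independent Poisson variables with the same means. Hence $(A^{(k)},B^{(k)})$ is within distance $C/k$ of a pair of independent Poisson variables with means $\E A^{(k)}$ and $\E B^{(k)}$. By \eqref{marg},
\[
\E A^{(k)}=\frac{(k-1)(k+2b-2)}{2(k+\theta-1)(k+\theta-2)}=\frac12+O\Bigl(\frac\theta k\Bigr),
\]
and by symmetry $\E B^{(k)}=\frac12+O(\theta/k)$. Since $\dtv(\Po(x),\Po(y))\le|x-y|$, the theorem follows.
\end{proof}

\end{document}
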